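\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{conjV}{Conjecture V}
\newtheorem*{conjL}{Conjecture L}
\numberwithin{equation}{section}

\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title[Diophantine sets of entire functions]{Hilbert's tenth problem for complex entire functions and the conjectures of Vojta and Campana}
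\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert's tenth problem for the ring $\Hcal$ of complex entire functions, with coefficients in $\Z[t]$, is open, and work on it has aimed at a negative solution. We show that two conjectures in complex geometry point the other way. Assuming Vojta's conjecture and a local-global principle for Campana's special varieties, every Diophantine set of constants is constructible and every countable Diophantine set is finite. If moreover Vojta's exceptional sets are computable, then $\Z$ is not positive existentially interpretable in $\Hcal$, and the problem is decidable in each fixed number of unknowns. For systems in two unknowns, and for Pell equations subject to arbitrary polynomial relations, we prove constructibility and decidability unconditionally.
\end{abstract}

\maketitle

\section{Introduction and results}\label{SecIntro}

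This paper concerns the Archimedean case of Hilbert's tenth problem for entire functions. Under two geometric conjectures we determine which sets of constants are Diophantine, and the answer is the opposite of the non-Archimedean one. We begin with some notation.

Let $\Hcal$ be the ring of complex entire functions in the variable $t$, regarded as a structure over $L_t=\{0,1,t,+,\cdot,=\}$. A subset of $\Hcal^m$ is \emph{Diophantine} if it is a projection of the set of entire solutions of a system of polynomial equations with coefficients in $\C[t]$. This includes all sets defined by positive existential $L_t$-formulas. A subset of $\C^m$ is \emph{constructible} if it is a Boolean combination of algebraic sets.

\begin{problem}\label{ProblemMain}
Is there an algorithm that decides whether a system of polynomial equations with coefficients in $\Z[t]$ has a solution in $\Hcal$?
\end{problem}

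See \cite{PhZa} for the history of this problem. Its closest relatives have negative answers. These are due to Denef \cite{Denef} for $\C[t]$, to Lipshitz and Pheidas \cite{LipPhe} for $p$-adic entire functions, and to Garcia-Fritz and Pasten \cite{GFP} for non-Archimedean entire functions in every characteristic. The last paper singles out Problem \ref{ProblemMain} as the case left open. Negative answers have since been found for exponential polynomials \cite{CGFPPV}, lacunary functions of finite order \cite{GFPlac}, functions of bounded order \cite{Pasten}, and holomorphic functions of several variables \cite{PheVid}. The standard route is to define or interpret $\Z$ by positive existential formulas.

Our main results say that this cannot be done in $\Hcal$ without contradicting one of the two statements below, or an effective form of the first. For a holomorphic map $\varphi:\C\to Y$ we write $T_{\varphi,A}(r)$ for the Nevanlinna characteristic relative to a divisor $A$, and $N^{(1)}_\varphi(B,r)$ for the counting function of $\varphi^{-1}(B)$ without multiplicities. The first statement is Vojta's general $abc$ conjecture for entire curves \cite{VojtaABC,VojtaCIME}.

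\begin{conjV}
Let $Y$ be a smooth complex projective variety, $B$ a simple normal crossings divisor, $A$ an ample divisor, and $\epsilon>0$. There is a proper closed subset $Z\subset Y$ such that every non-constant holomorphic map $\varphi:\C\to Y$ with image not contained in $Z$ satisfies
$$
T_{\varphi,K_Y+B}(r)\le N^{(1)}_\varphi(B,r)+\epsilon T_{\varphi,A}(r)+O(1)
$$
for all $r$ outside a set of finite measure. The bounded term may depend on $\varphi$.
\end{conjV}

We say that Conjecture V holds \emph{effectively} if, for data defined over $\overline{\Q}$ and rational $\epsilon$, an algorithm produces such a $Z$ defined over $\overline{\Q}$.

The second statement concerns Campana's \emph{special} varieties, whose definition is recalled in Section \ref{SecSpecial}.

\begin{conjL}
Let $W\to\A^1$ be a smooth surjective morphism of complex quasi-projective varieties whose geometric generic fiber is irreducible and special. Then it has a holomorphic section.
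\end{conjL}

This is a local-global principle, since smoothness and surjectivity provide a section near every point. We have not seen it stated in this form. It is the counterpart for sections of Campana's conjecture that special varieties contain Zariski dense entire curves \cite{Cam04,Cam11}. Related approximation theorems have been obtained for rationally connected fibrations \cite{DGX} and for K3 surfaces \cite{OAI}.

\begin{theorem}\label{MainDef}
Assume Conjectures V and L, and let $D\subseteq\Hcal^m$ be Diophantine. Then $D\cap\C^m$ is constructible. If $D$ is countable, then it is finite.
\end{theorem}

In particular $\Z$ is not Diophantine in $\Hcal$ under these conjectures. Neither is $\C[t]$, nor the ring of functions of order at most $\rho$, because $\Z$ is Diophantine in these rings \cite{Denef,Pasten}. Theorem \ref{MainDef} is proved in Section \ref{SecVojta}. Effectivity gives more.

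\begin{theorem}\label{MainDec}
Assume Conjecture L, and assume that Conjecture V holds effectively.
\begin{enumerate}
\item For each $n$, there is an algorithm that decides the solvability in $\Hcal$ of systems over $\Z[t]$ in $n$ unknowns.
\item The set of all systems over $\Z[t]$ with no solution in $\Hcal$ is recursively enumerable.
\item The ring $\Z$ is not positive existentially interpretable in the $L_t$-structure $\Hcal$.
\end{enumerate}
\end{theorem}

Both theorems are conditional, and we do not settle Problem \ref{ProblemMain} unconditionally. For two classes of systems, however, we prove everything that is needed from the conjectures. A \emph{Pell system} is a system in unknowns $X_1,Y_1,\ldots,X_l,Y_l,Z_1,\ldots,Z_h$ that includes equations
\begin{equation}\label{EqPell}
X_i^2-d_iY_i^2=1\quad(1\le i\le l),\qquad e_jZ_j=P_j\quad(1\le j\le h).
\end{equation}
Here $d_i,e_j\in\C[t]$ are non-zero, and $P_j$ is a polynomial that does not involve $Z_j,\ldots,Z_h$. Any further polynomial equations are allowed. These equations and the $P_j$ may depend polynomially on constant parameters.

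\begin{theorem}\label{MainUncond}
Consider a system over $\C[t]$ depending polynomially on parameters $c\in\C^m$. Suppose that it is a Pell system, or that it has at most two unknowns. Then the set of $c$ for which it is solvable in $\Hcal$ is constructible. When the coefficients lie in $\Z[t]$, this set can be computed. In particular, solvability in $\Hcal$ is decidable for such systems.
\end{theorem}

The definitions of $\Z$ in \cite{Denef} and \cite{Pasten} are built from Pell equations, congruences modulo fixed polynomials, and quantifiers over constants. By Theorem \ref{MainUncond}, a subset of $\C$ defined over $\Hcal$ in this way is finite or cofinite, however many equations are used. Theorems \ref{MainDec} and \ref{MainUncond} are proved in Section \ref{SecFinal}.

Here is the plan of the proof. We argue by induction on the dimension of the variety defined by the system over $\C(t)$. If this variety is special, Conjecture L reduces solvability to local conditions, which are constructible in the parameters. If it is not, we deduce from Conjecture V that every entire solution satisfies one more equation, of degree bounded independently of the parameters. The coefficients of that equation become new parameters, and the dimension drops. The passage from Vojta's inequality to Campana's predictions has precedents in \cite{Abr,AVA}, and our use of toroidal models is inspired by \cite{Abr}. What we need in addition is uniformity in the parameters, which comes from applying the inequality to a total space. For curves and Pell systems, Section \ref{SecUncond} obtains the same alternative from classical theorems.

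\section{Families of equations}\label{SecFamilies}

Put $K=\C(t)$, and let $\Mcal$ be the field of meromorphic functions on $\C$. Note that $K$ is algebraically closed in $\Mcal$.

A \emph{family} is a closed algebraic subset $X\subseteq S\times\A^1\times\A^n$, where $S$ is an affine algebraic set over $\C$ and $t$ is the coordinate on $\A^1$. For $s\in S(\C)$ let $X_s$ be the fiber over $s$, and let $X_{s,K}$ be the generic fiber of $X_s\to\A^1$. A \emph{solution at $s$} is a tuple $x\in\Hcal^n$ with $(t,x(t))\in X_s$ for all $t$. We define
$$
\Sol(X)=\{s\in S(\C):\mbox{there is a solution at }s\},\qquad \delta(X)=\max_s\dim X_{s,K},
$$
with $\dim\emptyset=-1$.

Suppose that $S$ is irreducible. Let $k$ be an algebraic closure of $\C(S)$, and let $X_\eta$ be the fiber of $X\to S\times\A^1$ over $k(t)$. A \emph{base change} means a pull-back along a dominant \'etale morphism $S'\to S$ with $S'$ irreducible and affine. Shrinking $S$ is an example. Finitely many subvarieties, functions or forms on $X_\eta$ are defined over $\C(S)(t)$ after a base change, and after shrinking $S$ they specialize at every $s$. We use this spreading out freely.

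The family is \emph{integral} if $S$ and $X$ are irreducible and $X_\eta$ is integral. In that case we choose a projective resolution $\tilde X\to X$ which is an isomorphism outside the singular locus $X^{\rm sing}$. We always shrink $S$ so that the following hold:
\begin{itemize}
\item $S$ and $\tilde X\to S$ are smooth;
\item each $X_s$ and each $\tilde X_s$ is irreducible of the generic dimension and dominates $\A^1$;
\item no $X_s$ is contained in $X^{\rm sing}$, so that $\delta(X^{\rm sing})<\delta(X)$.
\end{itemize}

Let $\Sol(\tilde X)$ be the set of $s$ such that $\tilde X_s\to\A^1$ has a holomorphic section. Let $\Loc(\tilde X)$ be the set of $s$ such that the smooth locus of $\tilde X_s\to\A^1$ maps onto $\A^1$. The latter set is constructible by Chevalley's theorem. A solution not contained in $X^{\rm sing}$ lifts to $\tilde X$ by properness, and $dt$ does not vanish at any point of a section. Therefore
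\begin{equation}\label{EqResolve}
\Sol(X)=\Sol(X^{\rm sing})\cup\Sol(\tilde X),\qquad \Sol(\tilde X)\subseteq\Loc(\tilde X).
\end{equation}

We say that an integral family
\begin{itemize}
\item \emph{satisfies the local-global principle} if $\Sol(\tilde X)=\Loc(\tilde X)$ after a base change;
\item is \emph{degenerate} if there is $N$ such that, after a base change, every solution $x$ at every $s$ satisfies $Q(t,x)=0$ for some complex polynomial $Q$ of degree at most $N$ that does not vanish identically on $X_s$.
\end{itemize}
The polynomial $Q$ may depend on $s$ and on $x$.

\begin{lemma}\label{LemmaInduction}
Let $\mathcal F$ be a class of families which is stable under passing to closed subsets and under pull-back along arbitrary morphisms of affine parameter spaces. Suppose that each integral family in $\mathcal F$ is degenerate or satisfies the local-global principle. Then $\Sol(X)$ is constructible for every $X$ in $\mathcal F$.
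\end{lemma}

\begin{proof}
We use induction on $\delta(X)$ and, for fixed $\delta(X)$, on $\dim S$. If $\delta(X)=-1$ there are no solutions. We may assume that $S$ is irreducible. We may also make base changes: the image of $S'\to S$ is open, its complement is covered by the induction on $\dim S$, and images of constructible sets are constructible.

By the identity theorem, each solution lies in one irreducible component of $X$. After a base change, the components that dominate $S\times\A^1$ are integral families, and the others have no solutions. So we may assume that $X$ is integral.

If $X$ satisfies the local-global principle, we conclude by \eqref{EqResolve} and induction. Suppose that $X$ is degenerate. The pairs $(s,Q)$ with $\deg Q\le N$ and $Q|_{X_s}\ne0$ form a constructible set. Write it as a finite union of affine locally closed subsets $S_j$, and let $X_j$ be the family over $S_j$ whose fiber at $(s,Q)$ is $X_s\cap\{Q=0\}$. Since $X_s$ is irreducible, $\delta(X_j)<\delta(X)$. The set $\Sol(X)$ is the union of the images of the sets $\Sol(X_j)$, hence it is constructible.
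\end{proof}

\begin{lemma}\label{LemmaGeom}
An integral family with $X_\eta$ not geometrically integral is degenerate.
\end{lemma}

\begin{proof}
After shrinking $S$, each $X_{s,K}$ is integral but not geometrically integral. The algebraic closure $K'$ of $K$ in its function field is then larger than $K$. The elements of $K'$ are regular on the smooth locus of $X_{s,K}$, so an $\Mcal$-point of that locus would embed $K'$ in $\Mcal$ over $K$. This is impossible. Hence all solutions lie in the non-smooth locus of $X\to S\times\A^1$. Take one polynomial vanishing on this locus but not on $X$, and specialize it.
\end{proof}

\section{Special varieties}\label{SecSpecial}

Let $W$ be a smooth irreducible quasi-projective variety over an algebraically closed field $\kappa$ of characteristic zero. Let $\overline W$ be a smooth projective compactification whose boundary $D$ has simple normal crossings.

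A \emph{witness of weight $m\ge1$} on $W$ consists of algebraically independent functions $u_1,\ldots,u_p\in\kappa(W)$, with $p\ge1$, and a non-zero $g\in\kappa(W)$ algebraic over $\kappa(u_1,\ldots,u_p)$, such that
\begin{equation}\label{EqWitness}
u_i\,g\,(du_1\wedge\cdots\wedge du_p)^{\otimes m}\in H^0\bigl(\overline W,\Sym^m\Omega^p_{\overline W}(\log D)\bigr)\qquad(0\le i\le p),
\end{equation}
where $u_0=1$. This does not depend on the compactification. The variety $W$ is \emph{special} if it has no witness. The next proof shows that this is Campana's definition \cite{Cam04,Cam11}: the pair $(\overline W,D)$ has no fibration whose orbifold base is of general type and positive dimension. A geometrically integral variety over a non-closed field is called special if it is so over the algebraic closure.

\begin{lemma}\label{LemmaWeight}
For each $n$ there is $m(n)$ such that every non-special variety of dimension at most $n$ has a witness of weight $m(n)$.
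\end{lemma}

\begin{proof}
Take a witness, and let $F$ be the algebraic closure of $\kappa(u_1,\ldots,u_p)$ in $\kappa(W)$. Flattening and resolution give a \emph{neat} model of the corresponding fibration \cite{Cam04}. This is a morphism $f:W'\to Y$ of smooth projective varieties with $\kappa(Y)=F$, together with a birational morphism $W'\to\overline W$ that contracts every divisor whose image in $Y$ has codimension at least two. Let $D'$ be the preimage of $D$. We can arrange that a simple normal crossings divisor of $Y$ contains the critical values of $f$ and the images of the vertical components of $D'$.

For a prime divisor $E\subset Y$, consider the components of $f^*E$ that dominate $E$ and are not in $D'$. Let $e(E)$ be the least of their multiplicities, with $e(E)=\infty$ if there are none. Put $\Delta=\sum(1-1/e(E))E$. Its support has simple normal crossings.

Near a general point of $E=\{y_1=0\}$, a non-zero rational $m$-canonical form on $Y$ is a unit times
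$$
y_1^a\Bigl(\frac{dy_1}{y_1}\wedge dy_2\wedge\cdots\wedge dy_p\Bigr)^{\otimes m}.
$$
Along a component of $f^*E$ of multiplicity $e$ that dominates $E$, its pull-back is regular exactly when $ea\ge m$, and logarithmic exactly when $a\ge0$. By neatness, these components and the horizontal divisors account for all prime divisors of $\overline W$. Hence the forms that pull back to sections of $\Sym^m\Omega^p_{\overline W}(\log D)$ are exactly the sections of $\lfloor m(K_Y+\Delta)\rfloor$. In particular, the witness shows that $K_Y+\Delta$ is big.

The pair $(Y,\Delta)$ is log canonical, and its coefficients lie in the fixed set $\{1-1/e:1\le e\le\infty\}$, which satisfies the descending chain condition. For such pairs with $K_Y+\Delta$ big, \cite[Theorem 1.3]{HMX} gives $m_p$, depending only on $p$, such that $\lfloor m_p(K_Y+\Delta)\rfloor$ defines a birational map. The same then holds for all multiples of $m_p$. Thus we can take $m(n)=m_1\cdots m_n$.
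\end{proof}

\begin{corollary}\label{CorSpecial}
Assume Conjecture L. An integral family such that $\tilde X_\eta$ is geometrically integral and special satisfies the local-global principle.
\end{corollary}

\begin{proof}
Over a dense open subset $U$ of $S\times\A^1$, the variety $\tilde X$ has a smooth projective relative compactification with geometrically integral fibers and relative simple normal crossings boundary. Shrinking $U$, the spaces of sections in \eqref{EqWitness} for $m=m(n)$ form vector bundles on $U$ compatible with base change. The condition that $p+1$ sections come from a witness is constructible. So the points of the scheme $U$ with non-special fiber form a constructible set, which does not contain the generic point. For general $s$ it does not contain the generic point of $\{s\}\times\A^1$ either. If such an $s$ belongs to $\Loc(\tilde X)$, apply Conjecture L to the smooth locus of $\tilde X_s\to\A^1$.
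\end{proof}

\begin{lemma}\label{LemmaDescent}
A smooth geometrically integral quasi-projective variety over a field $\kappa_0$ of characteristic zero which is not special has a witness defined over $\kappa_0$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the algebraic closure of $\kappa_0$. Campana's theorem on the \emph{core} \cite{Cam04,Cam11} states that a smooth projective pair has a fibration of general type through which all of its fibrations of general type factor. That is, among the fields $F$ attached to witnesses there is a largest one. This field is stable under $\mathrm{Gal}(\kappa/\kappa_0)$. The Galois group therefore acts semilinearly on the space of $m$-canonical forms of $F$ with logarithmic pull-back, and this space has an invariant basis. For suitable $m$, the ratios of the basis elements to the first one contain a transcendence basis of $F$. This gives the witness.
\end{proof}

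\section{Entire solutions in the non-special case}\label{SecVojta}

The goal of this section is the following result.

\begin{theorem}\label{ThmDegenerate}
Assume Conjecture V. An integral family such that $\tilde X_\eta$ is geometrically integral and not special is degenerate.
\end{theorem}

\subsection{A local estimate}
Let $f:X'\to Y$ be a surjective morphism of smooth projective varieties, with simple normal crossings divisors $B'\subset X'$ and $B\subset Y$. We call $f$ \emph{log smooth} if $f^{-1}(B)\subseteq B'$ and
$$
f^*\Omega^1_Y(\log B)\longrightarrow\Omega^1_{X'}(\log B')
$$
is injective at every point.

We use the toroidalization theorem of Abramovich and Karu \cite[Theorem 2.1]{AK}; see also \cite{ADK}. It implies that a surjective morphism of complex projective varieties with geometrically integral generic fiber becomes log smooth after projective birational modifications of source and target. Moreover, $B'$ can be made to contain the preimage of any given proper closed subset of the source.

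\begin{lemma}\label{LemmaLocal}
Let $f$ be log smooth and let $q=\dim Y$. Let $\gamma:(\C,0)\to X'$ be a holomorphic germ, not contained in $B'$, with $f(\gamma(0))\in B$. Let $\sigma=a\,e^{\otimes m}$, where $e$ generates $\Ocal(K_Y+B)$ near $f(\gamma(0))$ and $a$ is holomorphic there. If $f^*\sigma$ is a holomorphic section of $\Sym^m\Omega^q_{X'}$ near $\gamma(0)$, then $a\circ f\circ\gamma$ vanishes to order at least $m$ at $0$.
\end{lemma}

\begin{proof}
Choose coordinates $x_1,\ldots,x_d$ at $\gamma(0)$ with $B'=\{x_1\cdots x_b=0\}$. For $j\le b$ let $k_j\ge1$ be the order of $x_j\circ\gamma$, and put $\xi=\sum_{j\le b}k_jx_j\,\partial/\partial x_j$. We may take $e=(dy_1/y_1)\wedge\theta_2\wedge\cdots\wedge\theta_q$, where $y_1$ defines a component of $B$ through $f(\gamma(0))$ and the factors form a logarithmic coframe.

The pull-backs of these factors are independent logarithmic forms at $\gamma(0)$. Since $y_1\circ f$ is a unit times a monomial, the value of $f^*(dy_1/y_1)$ on $\xi$ at $\gamma(0)$ is the order of $y_1\circ f\circ\gamma$, which is positive. Hence the contraction $\iota_\xi f^*e$ is a non-zero logarithmic form at $\gamma(0)$.

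For small $(w,v)\in\C\times\C^d$ define a point $\Psi(w,v)\in X'$ by
$$
x_j=\exp(v_j)\,x_j(\gamma(w))\quad(j\le b),\qquad x_j=v_j+x_j(\gamma(w))\quad(j>b).
$$
Up to holomorphic multiples of $dw$, we have $\Psi^*(dx_j/x_j)=k_j\,dw/w+dv_j$ for $j\le b$, and $\Psi^*dx_j=dv_j$ for $j>b$. Thus
$$
\Psi^*f^*e=\frac{dw}{w}\wedge\alpha+\beta,
$$
where $\alpha,\beta$ are holomorphic and do not involve $dw$. The coefficients of $\alpha$ at the origin are those of $\iota_\xi f^*e$, so one of them, say $\alpha_I$, is non-zero. The coefficient of $(dw\wedge dv_I)^{\otimes m}$ in the holomorphic form $\Psi^*f^*\sigma$ is $w^{-m}\alpha_I^m\,(a\circ f\circ\Psi)$. Therefore $w^m$ divides $a\circ f\circ\Psi$. Now set $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmDegenerate}}
By Lemma \ref{LemmaDescent}, after a base change we have a witness $u_1,\ldots,u_p,g$ of some weight $m$, defined over $\C(S)(t)$. Let $P=\overline S\times\PP^1$, where $\overline S$ is a smooth projective compactification of $S$. Let $\overline X\to P$ be a smooth projective compactification of $\tilde X$ with simple normal crossings boundary $D$. Choose a non-zero rational form $\theta$ of top degree on $P$, and put $q=p+\dim P$ and
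$$
\sigma_i=u_i\,g\,(du_1\wedge\cdots\wedge du_p\wedge\theta)^{\otimes m}\qquad(0\le i\le p).
$$
Where $(\overline X,D)$ is smooth over $P$, the sheaf $\Omega^p_{\overline X/P}(\log D)\otimes\Ocal(K_P)$ embeds in $\Omega^q_{\overline X}(\log D)$. So the $\sigma_i$ are sections of $\Sym^m\Omega^q_{\overline X}(\log D)$ over a dense open subset of $P$. After multiplying $g$ by a non-zero regular function on the affine variety $S\times\A^1$, this holds over all of $S\times\A^1$. In particular, the $\sigma_i$ are holomorphic on $\tilde X$.

Apply toroidalization to the map from a suitable model of $\overline X$ to the normalization of $P\times\PP^p$ in $\C(X)$, where $\PP^p$ has coordinates $[1:u_1:\cdots:u_p]$. We obtain a birational morphism $X'\to\overline X$, a log smooth morphism $f:(X',B')\to(Y,B)$ with $B'$ containing the preimage of $D$, and a generically finite morphism $Y\to P\times\PP^p$.

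The $\sigma_i$ are rational $m$-canonical forms on $Y$. Write $\sigma_i=a_ie^{\otimes m}$ locally, with $e$ a generator of $\Ocal(K_Y+B)$. Since $f^*e$ is a nowhere vanishing logarithmic form, $a_i\circ f$ is regular over $S\times\A^1$. Since $f$ is surjective, so is $a_i$. Thus there is an effective divisor $E$ on $P$, supported outside $S\times\A^1$, such that the $\sigma_i$ are global sections of $m(K_Y+B)+E$. Here we omit pull-backs from the notation.

Let $H$ be ample on $P$, let $H_u$ be the hyperplane class on $\PP^p$, and let $A$ be ample on $Y$. As $H+H_u$ is big on $Y$, there are an integer $c\ge1$ and an effective divisor $G$ with $c(H+H_u)\sim A+G$. Let $Z$ be given by Conjecture V for $(Y,B,A)$ and $\epsilon=1/(2mc)$.

Write $u_1=U/V$ with $U,V$ polynomial functions on $X$. Choose a non-zero polynomial function $Q_0$ on $X$ that vanishes on $\{V=0\}$, on $X^{\rm sing}$, on the locus over which $X'\to\overline X$ is not an isomorphism, and on the image of
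$$
B'\cup f^{-1}\bigl(Z\cup G\cup\{\sigma_0=0\}\bigr).
$$
After shrinking $S$, it does not vanish identically on any $X_s$. It is therefore enough to treat solutions on which $Q_0$ does not vanish identically.

Such a solution at $s$ lifts to $\gamma:\C\to X'$, with image lying over $\tilde X$. Put $\varphi=f\circ\gamma$ and $T(r)=T_{\varphi,H_u}(r)$. The projection of $\varphi$ to $P$ is $t\mapsto(s,t)$. Hence $\varphi$ is non-constant, and
$$
T_{\varphi,E}(r)=c_1\log r+O(1),\qquad T_{\varphi,H}(r)=c_2\log r+O(1),
$$
where $c_1$ and $c_2$ are the degrees of $E$ and $H$ on $\{s\}\times\PP^1$. These do not depend on $s$.

By Lemma \ref{LemmaLocal}, all the sections $\sigma_i\circ\varphi$ vanish to order at least $m$ at each point of $\varphi^{-1}(B)$. These sections define the projection of $\varphi$ to $\PP^p$, so the First Main Theorem gives
$$
T(r)+mN^{(1)}_\varphi(B,r)\le mT_{\varphi,K_Y+B}(r)+c_1\log r+O(1).
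$$
As $\varphi(\C)\not\subseteq G$, we also have $T_{\varphi,A}(r)\le c\,(T(r)+c_2\log r)+O(1)$. Conjecture V now yields
$$
T(r)\le\tfrac12\bigl(T(r)+c_2\log r\bigr)+c_1\log r+O(1)
$$
outside a set of finite measure. It follows that $u_1\circ\varphi$ is a rational function $R_1/R_2$ of degree at most $2c_1+c_2$. The solution therefore satisfies
$$
R_2(t)\,U-R_1(t)\,V=0.
$$
This equation has bounded degree. It does not hold identically on $X_s$, because $u_1$ is non-constant on $X_{s,K}$ once $S$ has been shrunk. \qed

\subsection{Proof of Theorem \ref{MainDef}}
By Lemma \ref{LemmaGeom}, Corollary \ref{CorSpecial} and Theorem \ref{ThmDegenerate}, we can apply Lemma \ref{LemmaInduction} to the class of all families. Regarding the free variables of a Diophantine definition of $D$ as parameters in $S=\A^m$, we see that $D\cap\C^m$ is constructible.

Now let $D$ be countable. Choose $a\in\C$ such that evaluation at $a$ is injective on $D$, and then a linear form $\ell$ on $\C^m$ that is injective on the resulting values. The set $\{\ell(x(a)):x\in D\}$ consists of the $c\in\C$ such that $\ell(x)-c=(t-a)y$ for some $x\in D$ and $y\in\Hcal$. It is constructible and countable, hence finite. So $D$ is finite. \qed

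\section{Curves and Pell equations}\label{SecUncond}

No conjecture is assumed in this section.

\subsection{The local-global principle for tori}

\begin{lemma}\label{LemmaTori}
Conjecture L holds when the generic fiber is $\A^1_K$ or a torsor under a $K$-torus.
\end{lemma}

\begin{proof}
For $a\in\C$ put $\Ocal_a=\C[[t-a]]$ and $K_a=\C((t-a))$. The set $W(\Ocal_a)$ of formal sections is open in $W(K_a)$. It is non-empty by smoothness and surjectivity.

If the generic fiber is $\A^1_K$, then $W$ is a trivial bundle of lines outside a finite set $\Sigma\subset\C$. A rational function with no finite pole outside $\Sigma$, and close enough to an element of $W(\Ocal_a)$ at each $a\in\Sigma$, defines a section.

The fields $K$ and $K_a$ are $C_1$, so torsors under tori over them are trivial \cite[Chapter III]{Serre}. In the second case we may thus identify the generic fiber with a torus $T$, of dimension $d$ say. Let $L/K$ be a finite Galois extension splitting $T$, and let $C$ be the normalization of $\A^1$ in $L$. Consider the norm
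$$
\nu:\mathrm{Res}_{L/K}\G_m^d\simeq\mathrm{Res}_{L/K}T_L\longrightarrow T.
$$
It is surjective on geometric cocharacters, so its kernel is a torus. Consequently it is surjective on $K_a$-points. Choose a finite set $\Sigma$ outside which $C$ is \'etale over $\A^1$ and $\nu$ extends to a morphism $\mathrm{Res}_{C/\A^1}\G_m^d\to W$.

For $a\in\Sigma$, the preimage of $W(\Ocal_a)$ in $((L\otimes_KK_a)^\times)^d$ is non-empty and open. It contains all tuples having certain prescribed initial Laurent coefficients at the points of $C$ above $a$. On the open Riemann surface $C$ there is a tuple $h$ of meromorphic functions with these coefficients, and with no zeros or poles except above $\Sigma$. Indeed, Weierstrass' theorem provides the divisors, and the coefficients can be corrected by exponentials of holomorphic functions with prescribed jets. Then $\nu(h)$ is a holomorphic section outside $\Sigma$, and it extends across each point of $\Sigma$.
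\end{proof}

\subsection{Curves}
For hyperbolic curves we follow Grauert's method of symmetric differentials \cite{Grauert}.

\begin{lemma}\label{LemmaCurves}
An integral family with $\dim X_\eta\le1$ is degenerate or satisfies the local-global principle.
\end{lemma}

\begin{proof}
By Lemma \ref{LemmaGeom} we may assume that $X_\eta$ is geometrically integral. If it is a point, Lemma \ref{LemmaTori} applies with the trivial torus. Otherwise $\tilde X_\eta=\overline C\setminus D$ is a smooth affine curve over $k(t)$. Put $\Lcal=\Omega^1_{\overline C/k(t)}(\log D)$. If $\deg\Lcal\le0$, then by Tsen's theorem $\tilde X_\eta$ is a line or a one-dimensional torus, and Lemma \ref{LemmaTori} applies at general $s$.

Suppose that $\deg\Lcal>0$. We show that the family is degenerate. By Noether normalization there is a polynomial function $u$ on $X_\eta$ such that the unknowns are integral over $k(t)[u]$. Let $A$ be its polar divisor on $\overline C$. Taking differentials over $k$ gives an exact sequence
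$$
0\to\Ocal_{\overline C}\,dt\to\Ecal\to\Lcal\to0,\qquad\Ecal=\Omega^1_{\overline C/k}(\log D).
$$

If the sequence does not split, then $\Ecal$ is ample: on a curve in characteristic zero, a non-split extension of an ample bundle by $\Ocal$ is ample \cite{Gieseker}. In this case choose $m$ and sections $\omega_j$ generating $(\Sym^m\Ecal)(-A)$.

If it splits, regard $\Lcal$ as a summand of $\Ecal$ and choose $m$ and sections $\omega_j$ generating $\Lcal^{\otimes m}(-A)$. The extension class is the Kodaira--Spencer class, so over a finite extension of $k(t)$ the pair $(\overline C,D)$ comes from a pair $(C_0,D_0)$ over $k$. The splitting is unique because $\deg\Lcal>0$. Hence $\Lcal$ is generically spanned by differentials of functions on $C_0$. The group $\mathrm{Aut}(C_0,D_0)$ is finite, and a non-constant invariant function descends to a function $v$ on $\overline C$ such that $dv$ generically spans $\Lcal$.

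Spread out these data and multiply the $\omega_j$ by a suitable polynomial in $t$. For each $s$ we obtain a smooth projective surface $\overline X_s\supset\tilde X_s$ with simple normal crossings boundary $D_s$, on which $\omega_j$ and $u\omega_j$ are sections of
$$
\Sym^m\Omega^1_{\overline X_s}(\log D_s)\otimes t^*\Ocal(N\infty),
$$
with $N$ independent of $s$. We may discard the solutions lying in a fixed proper closed subset of $X$. Any other solution lifts to $\gamma:\C\to\tilde X_s$, and
$$
\gamma^*\omega_j=h_j\,dt^m,\qquad\gamma^*(u\omega_j)=g_j\,dt^m
$$
with $h_j,g_j$ entire. Let $T_\gamma$ be the characteristic of $\gamma$ for an ample divisor. By the lemma on the logarithmic derivative \cite{Noguchi,VojtaCIME}, the characteristics of $h_j$ and $g_j$ are $O(\log T_\gamma(r)+\log r)$ outside a set of finite measure.

If some $h_j$ is non-zero, then $u\circ\gamma=g_j/h_j$. By the choice of $u$ we get $T_\gamma(r)=O(\log T_\gamma(r)+\log r)$ outside a set of finite measure, so $\gamma$ is rational. Logarithmic forms now pull back to forms with at worst logarithmic poles at $\infty$. Thus $h_j$ and $g_j$ are polynomials of degree at most $N$, and $h_j(t)u=g_j(t)$ is the required equation.

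If all $h_j$ vanish, then we are in the split case, since $\gamma^*dt\ne0$. Then $\gamma^*dv=0$, and the required equation says that $v$ is equal to a constant.
\end{proof}

\subsection{Pell equations}
We need two classical facts about a relation $g_0+\cdots+g_q=0$, with $q\ge1$, in which no proper non-empty subsum vanishes identically.
\begin{itemize}
\item If the $g_j$ are holomorphic and nowhere zero on a punctured disc, then their ratios are meromorphic at the puncture. This is Borel's lemma for the punctured disc \cite{Green}.
\item If the ratios are rational functions on a projective curve of genus $g$, with zeros and poles in a finite set $\Sigma$, then their degrees are bounded by an explicit function of $q$, $g$ and $\#\Sigma$ \cite{BM}.
\end{itemize}

\begin{lemma}\label{LemmaPell}
An integral family on which the equations \eqref{EqPell} hold is degenerate or satisfies the local-global principle.
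\end{lemma}

\begin{proof}
Again we may assume that $X_\eta$ is geometrically integral. Eliminating the $Z_j$, we view it as a closed subvariety of the torus defined by the Pell equations. Put $L=K(\sqrt{d_1},\ldots,\sqrt{d_l})$. The characters of this torus are the Laurent monomials in the functions $w_i=X_i+\sqrt{d_i}\,Y_i$, and $w_i^{-1}=X_i-\sqrt{d_i}\,Y_i$.

If $X_\eta$ is geometrically a coset of a subtorus, then it is a torsor under its stabilizer, and Lemma \ref{LemmaTori} applies at general $s$. Suppose that it is not. Let $\Lambda$ be the group of characters that are constant on $X_\eta$. It is saturated, so their values define a coset of a subtorus which strictly contains $X_\eta$. Representatives of the characters modulo $\Lambda$ form a basis of the coordinate ring of that coset. Hence on $X_\eta$ there is a non-trivial relation
$$
\sum_ja_j\chi_j=0
$$
with all $a_j$ non-zero, and with $\chi_i/\chi_j$ non-constant for $i\ne j$. The $a_j$ can be taken in the compositum $kL$. After a base change they specialize to non-zero elements of $L$ of bounded degree, and the ratios $\chi_i/\chi_j$ remain non-constant on each of the geometrically integral varieties $X_{s,K}$.

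Let $C$ be the normalization of $\A^1$ in $L$. A solution turns each $w_i$ into a nowhere vanishing holomorphic function on $C$. Substitute it in the relation and take a minimal vanishing subsum. Its terms are holomorphic and nowhere zero outside a bounded number of points of the completion of $C$. By the two facts above, some $\chi=\chi_i/\chi_j$ with $i\ne j$ takes at our solution a value $b\in L$ of bounded degree.

Write $\chi$ as a polynomial in the $X_i\pm\sqrt{d_i}\,Y_i$. The norm $N_{L/K}(\chi-b)$, with denominators cleared, is a polynomial of bounded degree in $t$ and the unknowns. It vanishes at the solution. It does not vanish identically on $X_s$, since every conjugate of $\chi$ is non-constant on $X_{s,K}$. So the family is degenerate.
\end{proof}

\section{Decidability}\label{SecFinal}

\subsection{The induction as an algorithm}
We now work with families defined over $\overline{\Q}$. Irreducible components, images of constructible sets, smooth loci, resolutions of singularities and global sections of coherent sheaves are computable in this setting, and so are the base changes used above.

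Consequently, the proof of Lemma \ref{LemmaInduction} is a recursive procedure that computes $\Sol(X)$, provided that we can do two things for an integral family: determine which alternative to use, and compute $N$ in the degenerate case. The procedure terminates because it branches finitely and the pair $(\delta(X),\dim S)$ decreases lexicographically from one round to the next. The number $n$ of unknowns never changes.

In each of our proofs of degeneracy, $N$ is read off from finitely many algebraic objects. In Lemma \ref{LemmaGeom} it is the degree of one polynomial. In Lemma \ref{LemmaCurves} the objects are $u$, $v$ and the $\omega_j$. In Lemma \ref{LemmaPell} we need only the relation among characters. In Theorem \ref{ThmDegenerate} they are the witness, the log smooth model, the divisors $E,H,A,G$, the integer $c$, and the set $Z$.

Apart from $Z$, these objects are subject only to decidable algebraic conditions. When they exist, they exist over $\overline{\Q}$ by the Nullstellensatz, and they can be found by enumeration. The set $Z$ is supplied by the effective form of Conjecture V.

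\subsection{Proof of Theorem \ref{MainUncond}}
By Lemmas \ref{LemmaCurves} and \ref{LemmaPell}, we can apply Lemma \ref{LemmaInduction} to the class of families with $\delta\le1$, and to the class of families on which equations \eqref{EqPell} hold. A system in two unknowns is solvable on the closed set of parameters where all its equations vanish identically, and it has $\delta\le1$ over the complement. This proves constructibility.

For a geometrically integral curve, the alternative is determined by the sign of $\deg\Lcal$. For a geometrically integral subvariety of a torus, it is determined by whether the subvariety is a coset, that is, whether it is stable under $(x,y,z)\mapsto xy^{-1}z$. Both conditions are decidable, so $\Sol(X)$ is computable. \qed

\subsection{Proof of Theorem \ref{MainDec}}
Fix $n$. By Lemma \ref{LemmaWeight}, a geometrically integral $\tilde X_\eta$ is special if and only if it has no witness of weight $m(n)$. This is a first order condition on finite dimensional spaces of sections over an algebraically closed field, so it is decidable. We use Corollary \ref{CorSpecial} in the special case and Theorem \ref{ThmDegenerate} otherwise. This proves (1).

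For (2) we modify the procedure so that it does not need $m(n)$. On reaching an integral family with $X_\eta$ geometrically integral, compute $\Loc(\tilde X)$.
\begin{itemize}
\item If this set is not dense, shrink $S$ until it is empty and continue with $X^{\rm sing}$, using \eqref{EqResolve}.
\item If it is dense, search for a witness of any weight. When one is found, continue as in the degenerate case.
\end{itemize}
As before, the parts of $S$ removed by base changes are treated recursively.

If this procedure halts, then every branch ends in a family without solutions, and the original system is unsolvable. Conversely, suppose that the system is unsolvable. Then no family met along the way has a solution. Whenever $\Loc(\tilde X)$ is dense, Corollary \ref{CorSpecial} shows that $\tilde X_\eta$ is not special, so the search for a witness succeeds. Hence the procedure halts. This proves (2).

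Finally, a positive existential interpretation of $\Z$ would translate each Diophantine equation over $\Z$, computably, into a system over $\Z[t]$ that is solvable in $\Hcal$ exactly when the equation is solvable in $\Z$. By (2), the unsolvable equations over $\Z$ would be recursively enumerable. So are the solvable ones, and this contradicts the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}. This proves (3). \qed

\section{Open problems}\label{SecOpen}

\subsection{The local-global principle}
Lemma \ref{LemmaTori} uses a group structure on the generic fiber. A first test beyond it is the following.

\begin{problem}
Does Conjecture L hold when the generic fiber is the complement of a smooth cubic in $\PP^2_K$?
\end{problem}

\subsection{Uniformity in the number of unknowns}
The algorithm in Theorem \ref{MainDec}(1) depends on $n$ only through the test for specialness.

\begin{problem}
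Is there an algorithm that decides whether a smooth quasi-projective variety, given over a finitely generated field of characteristic zero, is special?
\end{problem}

A computable choice of $m(n)$ in Lemma \ref{LemmaWeight} would be enough. Under the hypotheses of Theorem \ref{MainDec}, a positive answer would make the whole positive existential theory of $\Hcal$ over $L_t$ decidable.

\end{document}
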